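\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in,textheight=9in]{geometry}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lap}{\Delta_{\partial M}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{Commuting Boundary Operators on Surfaces:\\ A Short Proof of Speciel's Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact oriented surface of genus $0$, or with at least three boundary components, Speciel showed that the boundary Laplacian commutes with the Dirichlet-to-Neumann map exactly when the surface is $\sigma$-isometric to a disc, a logarithmic oval or a flat cylinder. We give a short proof. A dimension count, valid on any manifold, shows that the boundary has at most two components, and the disc and the annulus are then each settled with one test function. We also recover Speciel's recent extension to arbitrary genus, without the Gunning--Narasimhan theorem.
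\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold whose boundary has $k\geq1$ components, and functions are complex valued. The \textit{Dirichlet-to-Neumann map} sends $f\in C^\infty(\partial M)$ to $\Lambda f=\partial_\nu u$, where $u$ is the harmonic extension of $f$ and $\nu$ is the outward unit normal. The boundary also carries its own nonnegative Laplacian $\Lap$. Although $\Lambda$ depends on the interior and $\Lap$ does not, the two operators sometimes commute.

\begin{exa}\label{exa: product}
Let $M=[0,H]\times N$ be a Riemannian product, with $N$ closed and connected. If $u$ is harmonic with boundary value $f$, then $\Delta_Nu$ is harmonic, with boundary value $\Lap f$ and normal derivative $\Lap\Lambda f$. Hence $[\Lap,\Lambda]=0$. When $N$ is a circle, $M$ is called a \textit{flat cylinder}.
\end{exa}

Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP22} proved that, among Euclidean domains of dimension at least three with connected boundary, only balls have this property, and they asked what happens in the plane. Speciel \cite{S25} answered their question by a classification of surfaces, which is stated in the following terms.

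\begin{defn}
Surfaces $(M_1,g_1)$ and $(M_2,g_2)$ are \textit{$\sigma$-isometric} if $(M_2,g_2)$ is isometric to $(M_1,e^{2\phi}g_1)$ for some smooth real function $\phi$ that is zero on $\partial M_1$. A \textit{logarithmic oval} is a planar domain congruent to the image of the closed unit disc $\overline{\D}$ under $z\mapsto c\log(z-a)$, where $a>1$ and $c>0$.
\end{defn}

\begin{thm}[Speciel \cite{S25}]\label{thm: main}
Let $M$ be an oriented surface that has genus $0$ or has $k\geq3$. Then $[\Lap,\Lambda]=0$ if and only if $M$ is $\sigma$-isometric to a disc, a logarithmic oval or a flat cylinder.
\end{thm}

The proof in \cite{S25} has three parts. On the disc, it computes the full Fourier matrix of the commutator, applies the Fej\'er--Riesz theorem, and separates three cases. On the annulus, it computes a second such matrix. For $k\geq 3$, it applies Euler's formula to graphs built from nodal sets. In later work \cite[Theorem B]{S26}, Speciel removed the topological hypothesis. He observed that commutativity makes $\Lap$ preserve the boundary values of holomorphic functions, and deduced $\chi(M)\geq0$ from the Gunning--Narasimhan theorem \cite{GN67}, the argument principle and the Gauss--Bonnet formula. That argument replaces the third part above, and relies on \cite{S25} for the first two.

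In this paper we shorten all three parts. In Section \ref{sec: disc}, we test the commutator on the function $z$ and then move the centre of the disc, after which the ovals can be read off without any factorization. In Section \ref{sec: several}, a dimension count excludes $k\geq3$, and the height function settles the annulus. Besides elementary complex analysis, we need only the uniformization of discs and annuli and uniqueness for the Cauchy problem, both of which \cite{S25} also uses. The dimension count requires no assumption on the dimension or orientability of $M$:

\begin{thm}\label{thm: two}
If $[\Lap,\Lambda]=0$, then $\partial M$ has at most two components.
\end{thm}

This bound is sharp by Example \ref{exa: product}. Finally, Section \ref{sec: genus}, which is not needed for Theorem \ref{thm: main}, gives an elementary proof that the topological hypothesis can be dropped:

\begin{thm}[Speciel \cite{S26}]\label{thm: genus}
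An oriented surface with $[\Lap,\Lambda]=0$ has genus $0$.
\end{thm}

We borrow several ideas, though every step is proved here. The criterion in Proposition \ref{prop: fourier} is from \cite{S25}, and Proposition \ref{prop: cauchy} sharpens the unique continuation argument used there to compare the spectra of boundary components. The invariance of holomorphic boundary values under $\Lap$ is from \cite{S26}, and the zero at which we centre the disc is one of the zeros counted in that paper. The description of holomorphic boundary values through $\Lambda$ goes back at least to Belishev \cite{B03}.

\section{Simply Connected Surfaces}\label{sec: disc}

On an oriented surface, let $T$ be the positively oriented unit tangent field of $\partial M$, so that $\Lap=-T^2$. Multiplying the metric by $e^{2\phi}$ does not change the harmonic functions, and multiplies both $\nu$ and $T$ by $e^{-\phi}$. In particular, $\sigma$-isometric surfaces have the same $\Lambda$ and $\Lap$.

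We use uniformization in the following classical form (see, for instance, \cite{OPS88}). An oriented surface of genus $0$ with $k=1$ is isometric to $(\overline\D,e^{2\phi}g_0)$, and one with $k=2$ is isometric to $([0,H]\times\R/2\pi\Z,\,e^{2\phi}g_0)$ for some $H>0$. Here $g_0$ is the standard flat metric and $\phi$ is smooth up to the boundary.

Let then $M=(\overline\D,e^{2\phi}g_0)$. On the circle $z=e^{i\theta}$, write
\[
q=e^{-2\phi}=\sum_{j\in\Z}q_jz^j,\qquad q_{-j}=\overline{q_j}.
\]
Then $T=\sqrt q\,\partial_\theta$ and $\Lambda z^n=|n|\sqrt q\,z^n$, so $(\Lambda+iT)z^n=(|n|-n)\sqrt q\,z^n$. The kernel of $\Lambda+iT$ is therefore the space $A$ of smooth functions on the circle with no negative Fourier modes.

\begin{prop}\label{prop: fourier}
We have $[\Lap,\Lambda]=0$ if and only if $q_j=0$ for all $j\leq-3$, that is, if and only if $z^2q$ is a polynomial in $z$.
\end{prop}

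\begin{proof}
Since $T$ commutes with $\Lap$, every $f\in A$ satisfies
\[
[\Lap,\Lambda]f=[\Lap,\Lambda+iT]f=-(\Lambda+iT)\Lap f.
\]
The commutator is a real operator and $A+\overline A=C^\infty(\partial M)$, so it vanishes exactly when $\Lap A\subset A$. Now $\Lap=-q\,\partial_\theta^2-\frac12(\partial_\theta q)\,\partial_\theta$, and thus
\[
\Lap z^n=\sum_j n\Big(n+\frac j2\Big)q_j\,z^{n+j}.
\]
If $\Lap z\in A$, then $q_j=0$ for $j\leq-3$. Conversely, suppose these coefficients vanish and $n\geq0$. A negative power of $z$ can then arise only from $n=0$ or $(n,j)=(1,-2)$, and in both cases $n(n+j/2)=0$. Hence $\Lap A\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} for genus $0$ and $k=1$]
Suppose $[\Lap,\Lambda]=0$. On the circle, the polynomial $P(z)=z^2q$ equals $-(Tz)^2$. It winds twice around the origin because $q>0$, so it has a zero $b\in\D$. Choose an automorphism $\mu$ of the disc with $\mu(b)=0$. The coordinate $w=\mu(z)$ also uniformizes $M$, so it has its own polynomial $\widetilde P(w)=-(Tw)^2$. By the chain rule,
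\[
\widetilde P(\mu(z))=\mu'(z)^2P(z)
\]
on the circle, and hence in the disc. Thus $\widetilde P(0)=0$. Replacing $z$ by $w$, we may assume that $q_{-2}=P(0)=0$. After a rotation, the positive function $q$ then has the form
\[
q=\alpha-2\beta\cos\theta,\qquad \alpha>2\beta\geq0.
\]
If $\beta=0$, then $\phi$ is constant on the circle and $M$ is $\sigma$-isometric to a disc. If $\beta>0$, take $a>1$ with $a+1/a=\alpha/\beta$ and put $c=\sqrt{a/\beta}$, so that $q=|z-a|^2/c^2$. The map $\psi=c\log(z-a)$ embeds $\overline\D$ in the plane, and $|\psi'|^2=1/q=e^{2\phi}$ on the circle. So $M$ is $\sigma$-isometric to the logarithmic oval $\psi(\overline\D)$.

Conversely, $q$ is constant for a disc and equals $|z-a|^2/c^2$ for a logarithmic oval. In both cases the operators commute by Proposition \ref{prop: fourier}.
\end{proof}

\section{Surfaces with Several Boundary Components}\label{sec: several}

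Recall uniqueness for the Cauchy problem: a harmonic function on $M$ is zero if its value and its normal derivative both vanish on a component $C$ of $\partial M$. Indeed, its extension by zero to a collar attached along $C$ is harmonic and vanishes on an open set, so unique continuation \cite{A57} applies. (On a surface, analyticity in isothermal coordinates is enough.)

Write $E_\lambda(X)=\ker(\Delta_X-\lambda)$, where $X$ is $\partial M$ or one of its components.

\begin{prop}\label{prop: cauchy}
Suppose $[\Lap,\Lambda]=0$. For every $\lambda$ and every component $C$ of $\partial M$, the map $f\mapsto(f|_C,(\Lambda f)|_C)$ is a linear injection
\[
E_\lambda(\partial M)\longrightarrow E_\lambda(C)\oplus E_\lambda(C).
\]
Consequently $k\leq2$, and if $M$ is a surface, its boundary components have equal length.
\end{prop}

\begin{proof}
The map takes values in the stated space because $\Lambda$ preserves $E_\lambda(\partial M)$, and it is injective by uniqueness for the Cauchy problem. For $\lambda=0$, the source consists of the locally constant functions and has dimension $k$, while the target has dimension $2$. So $k\leq2$. Injectivity also shows that every eigenvalue of $\partial M$ is an eigenvalue of each component, and the first positive eigenvalue $(2\pi/\ell)^2$ of a circle determines its length $\ell$.
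\end{proof}

This proves Theorem \ref{thm: two}. It also proves Theorem \ref{thm: main} for $k\geq3$, where neither side of the equivalence can hold. One case remains.

\begin{proof}[Proof of Theorem \ref{thm: main} for genus $0$ and $k=2$]
Let $M=([0,H]\times\R/2\pi\Z,\,e^{2\phi}g_0)$, and suppose $[\Lap,\Lambda]=0$. The height function $h\colon M\to[0,H]$ is harmonic and locally constant on $\partial M$. Since $\Lambda$ preserves $E_0(\partial M)$, the normal derivative $\partial_\nu h=\pm e^{-\phi}$ is locally constant as well. The two boundary circles have equal length, so $\phi$ takes the same constant value on both, and $M$ is $\sigma$-isometric to a flat cylinder. The converse is Example \ref{exa: product}.
\end{proof}

The proof of Theorem \ref{thm: main} is now complete.

\section{Surfaces of Positive Genus}\label{sec: genus}

To prove Theorem \ref{thm: genus}, we embed the interior of the surface in the plane by a holomorphic function whose boundary value is a first eigenfunction of $\Lap$. Holomorphic functions are taken to be smooth up to the boundary, where they satisfy the Cauchy--Riemann equation $\partial_\nu u+iTu=0$. We need the following standard converse (compare \cite[Section 3]{S26}).

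\begin{lem}\label{lem: CR}
A harmonic function $u$ with $\partial_\nu u+iTu=0$ on a component $C$ of $\partial M$ is holomorphic.
\end{lem}

\begin{proof}
In a local holomorphic coordinate $z$, the function $\partial\overline u/\partial z$ is holomorphic and vanishes along $C$. Its extension by zero across $C$ is holomorphic by Morera's theorem. Hence $\overline\partial u=0$ near $C$, and then on all of $M$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: genus}]
By Proposition \ref{prop: cauchy} and scaling, we may assume that $k\leq2$ and that each boundary component has length $2\pi$, with positively oriented arclength parameter $s$. By Lemma \ref{lem: CR}, $A=\ker(\Lambda+iT)$ is the algebra of boundary values of holomorphic functions, which we identify with their extensions. Put $V_n=E_{n^2}(\partial M)$. We first find a nonzero $F\in A\cap V_1$.

If $k=2$, the injection of Proposition \ref{prop: cauchy} with $\lambda=1$ is a map between spaces of dimension $4$, so it is onto. Fix a component $C$, and choose $F\in V_1$ with $F=e^{-is}$ and $\Lambda F=-e^{-is}$ on $C$. Then $F\in A$ by Lemma \ref{lem: CR}.

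If $k=1$, we argue in the spirit of the Weierstrass gap theorem. The operator $\Lambda+iT$ is symmetric and preserves every $V_n$, so the orthogonal projection $\Pi_n$ onto $V_n$ preserves $A$. Let $\gamma$ be the genus. A real harmonic function has a single-valued conjugate as soon as $2\gamma$ periods vanish. So for any $2\gamma+1$ distinct integers $n\geq1$, some nontrivial real combination of the functions $\cos ns$ is the real part of an element of $A$. Projecting, we get $A\cap V_n\neq0$ for one of these $n$. Thus $A\cap V_n=0$ for at most $2\gamma$ values of $n\geq 1$, and for some $m\geq1$ there are nonzero elements
\[
f_1=a_1e^{ims}+b_1e^{-ims},\qquad f_2=a_2e^{i(m+1)s}+b_2e^{-i(m+1)s}
\]
of $A$. If $\Pi_1(f_1f_2)=b_1a_2e^{is}+a_1b_2e^{-is}$ is nonzero, take it as $F$. Otherwise $b_1=b_2=0$ or $a_1=a_2=0$, so $F=f_2/f_1$ is a nonzero multiple of $e^{\pm is}$ on $\partial M$. In that case $f_2^m$ is a constant multiple of $f_1^{m+1}$ on $\partial M$, and hence on $M$. So $F^m$ is a multiple of $f_1$, which shows that $F$ has no poles and lies in $A\cap V_1$.

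On each boundary component, $F$ runs once around a possibly degenerate ellipse, so its winding number about any point off $F(\partial M)$ is at most $1$. When $k=2$, the component $C$ contributes $0$ or $-1$. By the argument principle, $F$ takes each value outside the nowhere dense set $F(\partial M)$ at most once. Since $F$ is an open map on the interior of $M$, it is injective there. The interior therefore embeds in the plane, and $M$ has genus $0$.
\end{proof}

\end{document}
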